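\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\Tri}{\mathsf{Tri}}

\title{An Exact Solution to the Blotto Game\\ using a Coupling on a Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that solutions of the two-player Blotto game on $n$ battlefields, with heterogeneous values and asymmetric budgets, can be sampled efficiently whenever the marginals of the associated Lotto equilibrium fit within the budgets. Perchet, Rigollet and Le Gouic proved this up to an error $\eps$ by tensor scaling. Bichler and Ghosh recently removed the error with two explicit constructions, each covering part of the parameter range. We use a single construction on the whole range. It draws twice from a distribution on the boundary of a triangle, and its marginals are identified from their means. It samples an optimal strategy in time $\cO(n)$ for symmetric values, and a Nash equilibrium in time $\cO(n\log n)$ for asymmetric values. The proof assumes no result on joint mixability.
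\end{abstract}

\section{Introduction}

In 1921, Borel proposed a game in which two opponents divide their forces among several battlefields, each of which goes to the side that sent more~\cite{Bor21}. Later named after Colonel Blotto, it became a standard model of competition under limited resources. Its difficulty comes from the tension between two features.
\begin{enumerate}
\item \emph{Separable payoffs}: the expected reward depends on a mixed strategy only through its marginal distribution on each battlefield.
\item \emph{Hard budgets}: these marginals must be coupled so that no draw overspends.
\end{enumerate}
Our aim is to produce the required coupling by a short and direct argument.

\medskip
\noindent\textbf{Prior work.} Three lines of research bear on this question.
\begin{itemize}
\item \emph{Explicit solutions.} Classical results treat equal budgets~\cite{GW50,Tho18,Wei12}, equal values~\cite{Rob06}, or two battlefields~\cite{GW50,MM15}.

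\item \emph{Marginals and mixability.} Kovenock and Roberson~\cite{KR21} solved the Lotto game, in which budgets bind only on average. Their marginals are uniform distributions, possibly with an atom at zero. Whether such marginals admit a coupling with constant sum is decided by a theorem of Wang and Wang~\cite{WW16}; see also~\cite{Zim20} and, for a discrete analogue,~\cite{Peb18}.

\item \emph{Algorithms.} Perchet, Rigollet and Le Gouic~\cite{PRL22} combined these two results and reduced the coupling problem to four variables, which they coupled approximately by Sinkhorn iterations. Their main theorems give an $\eps$-approximate solution in time $\cO(n^2+\eps^{-4}\log(1/\eps))$, with an additional dependence on the values when these are asymmetric. Bichler and Ghosh~\cite{BG26} then found an exact sampler that takes linear time per draw.
\end{itemize}

The closest work to ours is~\cite{BG26}, whose Section~3.1 lays out the following treatment of the four variables. Three variables, one of which may have an atom, are coupled along line segments. Four variables are split into two pairs, and each pair is coupled with an auxiliary variable. This fails for some parameters. A second construction then conditions on the atom, reflects the remaining variables, rounds them again, and calls on another three-variable coupling. One finally checks that the second construction applies whenever the first does not. The authors note that they lack a direct construction by line segments for the full range.

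\medskip
\noindent\textbf{Our contributions.} We give such a construction (Algorithm~1) and verify it in half a page (Proposition~\ref{PR:four}). This yields the main theorems of~\cite{PRL22} with $\eps=0$ and with the running times of~\cite{BG26}. The theorems are therefore known, and our contribution is the proof; see Table~\ref{TAB}.

The idea is that a mixture of $\Unif[0,t]$ and $\Unif[t,\ell]$ is determined by its mean. We therefore let the conditional marginals be wrong, provided that each variable always has its density jump at the same point $t$. A coupling on the boundary of a triangle does exactly this, and a computation of means then shows that the errors cancel.

\begin{table}[h]
\centering\small
\begin{tabular}{lllp{6.1cm}}
\toprule
 & Error & Time (symmetric values) & Coupling of the last four variables\\
\midrule
\cite{PRL22} & $\eps$ & $\cO(n^2+\eps^{-4}\log(1/\eps))$ & Existence from~\cite{WW16}, discretization, tensor scaling, smoothing, error analysis\\
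\cite{BG26} & $0$ & $\cO(n)$ & Two constructions, built on two three-variable couplings and a second rounding\\
Here & $0$ & $\cO(n)$ & One construction, built on one two-variable coupling\\
\bottomrule
\end{tabular}
\caption{Three proofs that the Lotto marginals can be coupled efficiently.}
\label{TAB}
\end{table}

Several ingredients are borrowed. The reduction to four variables is due to~\cite{PRL22}, and we follow its linear-time form in~\cite{BG26}, where the rounding is a weighted version of pivotal sampling~\cite{DT98,Sri01}. Blotto strategies carried by segments appear in~\cite{Rob06,Wei12,BG26}. The coupling of Lemma~\ref{LM:tri} extends the textbook tent copula~\cite[Section~3.2.1]{Nel06}, and we claim no novelty for it in isolation. Pebody~\cite[Section~4]{Peb18} also identifies a mixture of two uniform distributions from its mean. Everything we use is proved below.

Section~\ref{SE:games} passes from the game to the coupling problem, Section~\ref{SE:algo} solves that problem, and Section~\ref{SE:complexity} states the main theorems. Two computations on the Lotto parameters are left to the appendix.

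\medskip
\noindent\textsc{Notation.} We write $[n]=\{1,\dots,n\}$, and $x\wedge y$ and $x\vee y$ for the minimum and maximum. By convention, $\Unif[x,x]$ is the point mass $\delta_x$ and $0/0=0$. For $p\in[0,1]$ and $b>0$, let
\[
\mu(p,b)=(1-p)\,\delta_0+p\,\Unif[0,b],
\]
which has mean $pb/2$. Results of~\cite{PRL22} are numbered as in its arXiv version.

\section{Equilibria of Blotto and Lotto games}\label{SE:games}

This section recalls the Lotto marginals of~\cite{KR21} and shows that coupling them is all that is needed.

\subsection{The Blotto game}

Player $P\in\{A,B\}$ has a budget $T_P$ and gives value $v_{P,i}>0$ to battlefield $i\in[n]$. We normalize so that $T_A\ge T_B>0$ and $\sum_i v_{A,i}=\sum_i v_{B,i}=1$. A \emph{strategy} of $P$ is a random vector $X_P\in[0,\infty)^n$ with $\sum_i X_{P,i}\le T_P$ almost surely, and the two players draw independently. Each battlefield goes to the higher bid, with ties awarded by an arbitrary rule. A player's reward is the total value, to that player, of the battlefields won.

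The values are \emph{symmetric} if $v_A=v_B$. In that case the game is constant-sum, so the two strategies in a Nash equilibrium are optimal.

\subsection{The Lotto marginals}

Given $\gamma,\lambda>0$, set $\alpha_i=v_{A,i}$, $\beta_i=\gamma v_{B,i}$ and $m_i=\alpha_i\wedge\beta_i$. The \emph{Lotto marginals} are
\begin{equation}\label{EQ:marg}
X_{P,i}\sim\mu(p_{P,i},b_i),\qquad\text{where}\quad
b_i=\frac{m_i}{\lambda},\quad p_{A,i}=\frac{m_i}{\beta_i},\quad p_{B,i}=\frac{m_i}{\alpha_i}.
\end{equation}
Both players spend their budgets on average exactly when
\begin{equation}\label{EQ:param}
2\lambda T_A=\sum_{i=1}^n\frac{m_i^2}{\beta_i},\qquad 2\lambda T_B=\sum_{i=1}^n\frac{m_i^2}{\alpha_i}.
\end{equation}
For symmetric values, one checks by substitution that $\gamma=T_B/T_A$ and $\lambda=T_B/(2T_A^2)$ solve~\eqref{EQ:param}. They give $b_i=2T_Av_i$. The general case is routine and is proved in Appendix~\ref{APP:param}.

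\begin{proposition}\label{PR:param}
The system~\eqref{EQ:param} has a solution, and all its solutions can be listed in $\cO(n\log n)$ operations.
\end{proposition}

\begin{lemma}\label{LM:nash}
If $(\gamma,\lambda)$ solves~\eqref{EQ:param}, then any two strategies with marginals~\eqref{EQ:marg} form a Nash equilibrium.
\end{lemma}

\begin{proof}
For $x\ge0$,
\[
v_{A,i}\,\p(X_{B,i}\le x)=v_{A,i}(1-p_{B,i})+\lambda\,(x\wedge b_i).
\]
Hence no strategy of $A$ earns more than $\sum_i v_{A,i}(1-p_{B,i})+\lambda T_A$ against $X_B$. Ties between $X_{A,i}$ and $X_{B,i}$ have probability zero, because $p_{A,i}\vee p_{B,i}=1$. Since $X_{A,i}\le b_i$ and $\sum_i\E X_{A,i}=T_A$, the strategy $X_A$ attains the bound. The same argument applies to $B$, with slope $\lambda/\gamma$ in place of $\lambda$.
\end{proof}

\subsection{From marginals to strategies}

The heart of the matter is the following statement, which is proved in Section~\ref{SE:algo}.

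\begin{proposition}\label{PR:mix}
Let $p_i\in(0,1]$ and $0<b_i\le T$ for $i\in[n]$, with $\sum_i p_ib_i=2T$. In $\cO(n)$ operations, one can sample a vector $(X_1,\dots,X_n)$ such that $X_i\sim\mu(p_i,b_i)$ for all $i$ and $\sum_iX_i=T$ almost surely.
\end{proposition}

It gives the existence result of~\cite[Theorem~5]{PRL22} at once.

\begin{theorem}\label{TH:exist}
Let $(\gamma,\lambda)$ solve~\eqref{EQ:param}. The Blotto game has a Nash equilibrium with marginals~\eqref{EQ:marg} if and only if
\begin{equation}\label{EQ:cond}
\max_{i\in[n]}\,(v_{A,i}\wedge\gamma v_{B,i})\le\lambda T_B .
\end{equation}
For symmetric values $v$ and the solution above, this condition reads $\max_i v_i\le T_B/(2T_A)$.
\end{theorem}

\begin{proof}
Condition~\eqref{EQ:cond} says that $b_i\le T_B$ for all $i$. It is necessary because $X_{B,i}\le T_B$ and the support of $X_{B,i}$ is $[0,b_i]$. Conversely, it implies $b_i\le T_B\le T_A$, while~\eqref{EQ:param} says that $\sum_i p_{P,i}b_i=2T_P$. Apply Proposition~\ref{PR:mix} to each player, then Lemma~\ref{LM:nash}.
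\end{proof}

For asymmetric values,~\cite[Corollary~7]{PRL22} gives a sufficient condition in terms of the divergence $\chi^2(v_A\|v_B)=\sum_i(v_{A,i}-v_{B,i})^2/v_{B,i}$. We prove it in Appendix~\ref{APP:chi}, without the accompanying assumption on $\chi^2(v_B\|v_A)$.

\begin{corollary}\label{COR:chi}
Suppose that, for some $\delta\in(0,1)$,
\[
\chi^2(v_A\|v_B)\le\delta^2\qquad\text{and}\qquad\max_{i\in[n]} v_{B,i}\le(1-\delta)\frac{T_B}{2T_A}.
\]
Then every solution of~\eqref{EQ:param} satisfies~\eqref{EQ:cond}.
\end{corollary}

\section{An exact algorithm to couple the marginals}\label{SE:algo}

We now prove Proposition~\ref{PR:mix}, and keep its notation throughout.

\subsection{Reductions}\label{SE:reduc}

\subsubsection*{Step 1: rounding the weights}

\begin{lemma}\label{LM:round}
In $\cO(n)$ operations, one can draw $p'_1,\dots,p'_n\in[0,1]$ such that $\E p'_i=p_i$ for all $i$, $\sum_ip'_ib_i=2T$, and at most one $p'_i$ lies in $(0,1)$.
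\end{lemma}

\begin{proof}
Start from $p'_i=p_i$. While two weights $p'_i,p'_j$ lie in $(0,1)$, replace them by $p'_i+t/b_i$ and $p'_j-t/b_j$. The values of $t$ that keep both in $[0,1]$ form an interval $[-t_-,t_+]$ with $t_\pm>0$. Take $t=t_+$ with probability $t_-/(t_-+t_+)$, and $t=-t_-$ otherwise. This move has mean zero, preserves $\sum_ip'_ib_i$, and sends at least one more weight to $0$ or $1$.
\end{proof}

From now on, we condition on these weights. Let $(p,b)=(p'_{i_0},b_{i_0})$ if some $p'_{i_0}$ lies in $(0,1)$, and $(p,b)=(0,T)$ otherwise. In both cases $0\le p<1$ and $0<b\le T$.

\subsubsection*{Step 2: packing the uniform variables}

Pack the lengths $b_i$ with $p'_i=1$ into bins of capacity $T$, putting each into the first bin where it fits. A new bin is opened only when an item fits in no earlier bin, so any two nonempty bins have total load greater than $T$. The lengths add up to $2T-pb\in(T,2T]$. Hence there are two or three nonempty bins.

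Let $a,c,d$ be their loads, with $d=0$ if there are only two. Let $r=T-a\ge0$ and $s=T-c\ge0$ be the room left in the first two bins. What we have just said becomes
\begin{equation}\label{EQ:bins}
r+s=d+pb<T,\qquad\text{and either }\ d=0\ \text{ or }\ d>r\vee s .
\end{equation}
In particular, $s<a$ and $r<c$. Each bin will be represented by one uniform variable, so it remains to couple
\begin{equation}\label{EQ:four}
Y\sim\Unif[0,a],\quad W\sim\Unif[0,c],\quad X\sim\Unif[0,d],\quad Z\sim\mu(p,b)
\end{equation}
so that their sum is $T$.

\subsection{A coupling on a triangle}

For $0\le t\le\ell$ with $\ell>0$, consider the family of distributions
\[
\cM(t,\ell)=\big\{(1-w)\,\Unif[0,t]+w\,\Unif[t,\ell]\ :\ w\in[0,1]\big\}.
\]
It is closed under mixtures and contains $\Unif[0,\ell]$. Moreover, $\cM(0,b)$ contains $\mu(p,b)$. The member with weight $w$ has mean $(t+w\ell)/2$, so
\begin{equation}\label{EQ:mean}
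\text{\emph{two members of $\cM(t,\ell)$ with the same mean are equal.}}
\end{equation}

Fix $\sigma\in[0,1)$ and $\tau\in[0,1]$, and consider the triangle of Figure~\ref{FIG}, with vertices $(0,0)$, $(\sigma,1)$ and $(1,\tau)$. Given $U\sim\Unif[0,1]$, we choose $V$ so that $(U,V)$ is on the lower side with probability $\tau(1-\sigma)/(1-\sigma\tau)$, and on the upper boundary otherwise. That is, using a fresh coin with this probability, we set
\[
V=\tau U\quad\text{on heads},\qquad
V=\begin{cases}U/\sigma&\text{if }U<\sigma,\\[2pt] 1-(1-\tau)\dfrac{U-\sigma}{1-\sigma}&\text{if }U\ge\sigma\end{cases}\quad\text{on tails}.
\]
We write $V=\Tri(U;\sigma,\tau)$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=3.8]
\draw[gray] (0,0) rectangle (1,1);
\draw[thick,blue] (0,0)--(0.4,1)--(1,0.55)--cycle;
\fill (0,0) circle (0.012) node[below left]{$(0,0)$};
\fill (0.4,1) circle (0.012) node[above]{$(\sigma,1)$};
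\fill (1,0.55) circle (0.012) node[right]{$(1,\tau)$};
\node at (0.12,0.55) {$w_1$};
\node at (0.76,0.85) {$w_2$};
\node at (0.56,0.21) {$w_3$};
\end{tikzpicture}
\caption{The support of $(U,V)$ and the probabilities of its three sides.}
\label{FIG}
\end{figure}

\begin{lemma}\label{LM:tri}
Let $V=\Tri(U;\sigma,\tau)$.
\begin{enumerate}
\item[(i)] $V\sim\Unif[0,1]$.
\item[(ii)] If an affine function $\varphi$ takes the values $0\le t\le\ell$ at the three vertices, in any order, and $\ell>0$, then the law of $\varphi(U,V)$ belongs to $\cM(t,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $(U,V)$ is a mixture of the uniform distributions on the three sides, with weights
\[
(w_1,w_2,w_3)=\frac{1}{1-\sigma\tau}\big(\sigma(1-\tau),\ (1-\sigma)(1-\tau),\ (1-\sigma)\tau\big).
\]
On each side, an affine function is uniform between its values at the two ends. This proves~(ii). It also shows that $V\sim w_1\Unif[0,1]+w_2\Unif[\tau,1]+w_3\Unif[0,\tau]$. Since $w_2$ and $w_3$ are in the ratio $(1-\tau):\tau$, this law is $\Unif[0,1]$.
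\end{proof}

\subsection{Coupling the four variables}

We first draw the partial sum $S=X+Z$, uniformly on an interval of random length. One triangle then splits $S$ into $X$ and $Z$, and another splits $T-S$ into $Y$ and $W$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1.} All coins are independent of each other and of $U$.
\begin{enumerate}
\item Let $h=T\wedge(d+b)$. Take $L=h$ with probability $pb/(h-d)$, and $L=d$ otherwise. Draw $U\sim\Unif[0,1]$ and set $S=LU$.
\item If $L=d$, set $X=S$. If $L=h$, set $X=d\cdot\Tri\big(U;\frac dh,\frac{h-b}{d}\big)$. Set $Z=S-X$.
\item If $L=0$, set $Y=s+(a-s)U$ and $W=T-Y$. If $L>0$, do one of the following:
\begin{enumerate}
\item[(a)] with probability $\frac r{r+s}$, set $Y=a-a\cdot\Tri\big(U;\frac sL,\frac{L-r}{a}\big)$ and $W=T-S-Y$;
\item[(b)] with probability $\frac s{r+s}$, set $W=c-c\cdot\Tri\big(U;\frac rL,\frac{L-s}{c}\big)$ and $Y=T-S-W$.
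\end{enumerate}
\end{enumerate}}}
\medskip

\begin{proposition}\label{PR:four}
Under~\eqref{EQ:bins}, the output of Algorithm~1 has marginals~\eqref{EQ:four} and satisfies $X+Y+Z+W=T$.
\end{proposition}

\begin{proof}
By~\eqref{EQ:bins} and $p<1$, we have $h>d+pb=r+s$. Hence $L$ is well defined, $\E L=d+pb=r+s$, and either $L=0$ or $r\vee s<L\le T$. In particular, $L=0$ almost surely if $r+s=0$. Together with $b\le h\le b+d$, these facts show that every call to $\Tri$ has $\sigma\in[0,1)$ and $\tau\in[0,1]$.

The sum is $T$ by construction. In each call to $\Tri$, the variables listed below are affine functions of $(U,V)$, with the following values at the vertices.
\[
\begin{array}{llccc}
\toprule
 & & (0,0) & (\sigma,1) & (1,\tau)\\
\midrule
\text{Line 2} & (S,X,Z) & (0,0,0) & (d,d,0) & (h,\,h-b,\,b)\\
\text{Line 3(a)} & (S,Y,W) & (0,a,r) & (s,0,c) & (L,\,T-L,\,0)\\
\text{Line 3(b)} & (S,Y,W) & (0,s,c) & (r,a,0) & (L,\,0,\,T-L)\\
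\bottomrule
\end{array}
\]
We apply Lemma~\ref{LM:tri} conditionally on $L$ and on the choice between (a) and~(b).

\smallskip
\emph{The laws of $X$ and $Z$.} For either value of $L$, we have $X\sim\Unif[0,d]$. If $L=d$, then $Z=0$. If $L=h$, then $Z$ has vertex values $0,0,b$. So the law of $Z$ lies in $\cM(0,b)$. Its mean is $(\E L-d)/2=pb/2$, and~\eqref{EQ:mean} gives $Z\sim\mu(p,b)$.

\smallskip
\emph{The laws of $Y$ and $W$.} If $L=0$, then $Y\sim\Unif[s,a]$ and $W\sim\Unif[r,c]$. In case~(a), $Y\sim\Unif[0,a]$ and $W$ has vertex values $r,c,0$. In case~(b), $W\sim\Unif[0,c]$ and $Y$ has vertex values $s,a,0$. Whatever the value of $L$, the law of $Y$ thus lies in $\cM(s,a)$ and that of $W$ in $\cM(r,c)$. The same then holds for their unconditional laws.

It remains to compute the means. Given $L>0$, twice the mean of $Y$ equals $a$ in case~(a), and $2T-L-c=a+r+s-L$ in case~(b). Therefore
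\[
2\,\E[Y\mid L]=a+s\Big(1-\frac{L}{r+s}\Big).
\]
This formula also holds for $L=0$, where $Y\sim\Unif[s,a]$. Since $\E L=r+s$, we get $\E Y=a/2$, and then $\E W=T-(r+s)/2-a/2=c/2$. By~\eqref{EQ:mean}, $Y\sim\Unif[0,a]$ and $W\sim\Unif[0,c]$.
\end{proof}

\begin{remark}
Algorithm~1 tosses at most four coins. Given their outcomes, its output is a piecewise affine function of $U$ with at most three pieces. The coupling is therefore a mixture of uniform distributions on a bounded number of segments, as anticipated in~\cite[Section~3.1]{BG26}.
\end{remark}

\subsection{Sampling an allocation}

\begin{proof}[Proof of Proposition~\ref{PR:mix}]
Round the weights, pack the bins, and run Algorithm~1. If battlefield $i$ is in the first, second or third bin, set $X_i$ equal to $b_iY/a$, $b_iW/c$ or $b_iX/d$, respectively. Set $X_i=0$ if $p'_i=0$. Set $X_{i_0}=Z$ if the index $i_0$ exists; if it does not, then $p=0$ and $Z=0$.

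By Proposition~\ref{PR:four}, $\sum_iX_i=T$, and $X_i\sim\mu(p'_i,b_i)$ given the rounded weights. Since $\mu(p'_i,b_i)$ is affine in $p'_i$ and $\E p'_i=p_i$, we conclude that $X_i\sim\mu(p_i,b_i)$.

Rounding takes $\cO(n)$ operations. So does packing, as there are at most three bins, and so does writing the output. Algorithm~1 takes $\cO(1)$ operations.
\end{proof}

\section{Computational complexity}\label{SE:complexity}

We count operations as in~\cite{PRL22,BG26}: arithmetic, comparisons and draws from $\Unif[0,1]$ have unit cost. So does solving a cubic equation, which is needed only in Proposition~\ref{PR:param}. Since the marginals are reproduced exactly, there is no error to analyze.

\begin{theorem}[Symmetric values]\label{TH:sym}
Consider the Blotto game with symmetric values $v_1,\dots,v_n$ and budgets $T_A\ge T_B$, and suppose that $\max_iv_i\le T_B/(2T_A)$. Then each player can sample from an optimal strategy in $\cO(n)$ operations.
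\end{theorem}

\begin{proof}
Take $\gamma=T_B/T_A$ and $\lambda=T_B/(2T_A^2)$, so that $b_i=2T_Av_i\le T_B\le T_A$. Proposition~\ref{PR:mix} samples a strategy with marginals~\eqref{EQ:marg} for each player. By Lemma~\ref{LM:nash}, these strategies form a Nash equilibrium of a constant-sum game, so they are optimal.
\end{proof}

\begin{theorem}[Asymmetric values]\label{TH:asym}
Given a solution of~\eqref{EQ:param} that satisfies~\eqref{EQ:cond}, each player can sample their part of a Nash equilibrium in $\cO(n)$ operations. In particular, under the assumptions of Corollary~\ref{COR:chi}, a Nash equilibrium can be computed and sampled from in $\cO(n\log n)$ operations.
\end{theorem}

\begin{proof}
Condition~\eqref{EQ:cond} gives $b_i\le T_B\le T_A$, so the first claim follows from Proposition~\ref{PR:mix} and Lemma~\ref{LM:nash}. For the second, compute a solution of~\eqref{EQ:param} by Proposition~\ref{PR:param}. It satisfies~\eqref{EQ:cond} by Corollary~\ref{COR:chi}.
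\end{proof}

An exact solution is $\eps$-approximate for every $\eps>0$. Theorems~\ref{TH:sym} and~\ref{TH:asym} therefore imply Theorems~12 and~13 of~\cite{PRL22}, with bounds that depend neither on $\eps$ nor on the values.\footnote{The hypothesis of Theorem~13 in~\cite{PRL22} refers to Corollary~6 there, which concerns symmetric values. Corollary~7 appears to be intended. Both readings are covered here.}

\appendix
\section{Deferred proofs}

These two proofs are needed only for asymmetric values.

\subsection{Proof of Proposition~\ref{PR:param}}\label{APP:param}

We follow~\cite{KR21,PRL22}. Eliminating $\lambda$ from~\eqref{EQ:param} leaves the equation $f(\gamma)=0$, where
\[
f(\gamma)=\sum_{i=1}^n\frac{m_i^2}{\alpha_i\beta_i}\,\big(T_A\beta_i-T_B\alpha_i\big).
\]
This function is continuous on $(0,\infty)$, negative for small $\gamma$ and positive for large $\gamma$. It therefore has a root.

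Sort the ratios $v_{A,i}/v_{B,i}$. They cut $(0,\infty)$ into at most $n+1$ intervals on which the set $N=\{i: v_{A,i}/v_{B,i}\ge\gamma\}$ is constant. On each interval,
\[
\gamma f(\gamma)=\gamma^3T_A\sum_{i\in N}\frac{v_{B,i}^2}{v_{A,i}}-\gamma^2T_B\sum_{i\in N}v_{B,i}+\gamma T_A\sum_{i\notin N}v_{A,i}-T_B\sum_{i\notin N}\frac{v_{A,i}^2}{v_{B,i}}
\]
is a nonzero polynomial of degree at most three. After sorting, the four sums are obtained for all intervals in $\cO(n)$ operations. On each interval, the roots and the corresponding values of $\lambda$ then cost $\cO(1)$ operations. \qed

\subsection{Proof of Corollary~\ref{COR:chi}}\label{APP:chi}

Write $\chi^2=\chi^2(v_A\|v_B)$. Since $m_i\le\gamma v_{B,i}\le\gamma(1-\delta)T_B/(2T_A)$, it suffices to prove that
\begin{equation}\label{EQ:goal}
2\lambda T_A\ge\gamma(1-\delta).
\end{equation}
We use two inequalities. For $x,y>0$, we have $(x\wedge y)^2/y\ge 2(x\wedge y)-y=x-|x-y|$. By Cauchy--Schwarz,
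\[
\Big(\sum_i|v_{A,i}-t\,v_{B,i}|\Big)^2\le\sum_i\frac{(v_{A,i}-t\,v_{B,i})^2}{v_{B,i}}=\chi^2+(t-1)^2\qquad\text{for all }t>0 .
\]

If $\gamma\le1$, then $m_i\ge\gamma(v_{A,i}\wedge v_{B,i})$, and so
\[
2\lambda T_A\ge\gamma\sum_i\frac{(v_{A,i}\wedge v_{B,i})^2}{v_{B,i}}\ge\gamma\Big(1-\sum_i|v_{A,i}-v_{B,i}|\Big)\ge\gamma(1-\delta).
\]

Suppose now that $\gamma>1$. We have $m_i^2/\alpha_i\le\alpha_i$, with equality whenever $\alpha_i\le\beta_i$. Hence
\[
0\le2\lambda(T_A-T_B)=\sum_i\frac{m_i^2}{\alpha_i}\Big(\frac{\alpha_i}{\beta_i}-1\Big)\le\sum_i\alpha_i\Big(\frac{\alpha_i}{\beta_i}-1\Big)=\frac{1+\chi^2}{\gamma}-1 .
\]
Thus $\gamma-1\le\delta^2$. It follows that $(\gamma-1)^2\le(\gamma^2-1)\delta^2$, and so $\chi^2+(\gamma-1)^2\le\gamma^2\delta^2$. Finally,
\[
2\lambda T_A\ge2\lambda T_B=\sum_i\frac{m_i^2}{\alpha_i}\ge\gamma-\sum_i|\alpha_i-\beta_i|\ge\gamma-\gamma\delta ,
\]
which is~\eqref{EQ:goal}. \qed

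\end{document}
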